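\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ann}{ann}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\ho}{\mathbin{\widehat\otimes}}

\begin{document}

\title{Intersection and duality properties for local Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract :}
Poincar\'e duality for a Hopf algebra concerns pairs of modules one of which has finite rank. We study pairs of arbitrary finitely generated modules over a complete noetherian local Hopf algebra. Serre's dimension inequality, and the nonnegativity and positivity of his intersection multiplicity, hold over every such algebra of polynomial growth and finite global dimension. His vanishing theorem holds if the algebra is moreover a limit of finite dimensional Hopf algebras. Neither commutativity nor cocommutativity is assumed. For the Iwasawa algebra of a torsion free analytic pro-$p$ group, we extend Poincar\'e duality to every pair of modules whose Ext groups are finitely generated over the base. It follows that the Ext-dual commutes with restriction to any closed subgroup over which the module is finitely generated, and that an infinite dimensional admissible representation modulo $p$ always has infinite dimensional self-extensions.

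\section{Introduction}

Let $k$ be a field. By a local Hopf algebra we mean a complete noetherian local $k$-algebra $A$, with residue field $k$, carrying a topological Hopf algebra structure. The commutative ones are the rings of functions on formal groups. Noncommutative examples are the Iwasawa algebras $k[[G]]$ of analytic pro-$p$ groups in characteristic $p$, and the duals of connected Hopf algebras of finite Gelfand--Kirillov dimension in characteristic $0$.

In [C], Chemla attaches a character $\theta$ to a deformation Hopf algebra, for instance to a quantum formal series Hopf algebra. She uses it to prove Poincar\'e duality and to compute the Ext-dual of a module of finite rank or of a module induced from one. Over a commutative ring of formal series these facts belong to a much larger theory, in which neither module has finite rank and one only asks that the two supports meet in a point. Its main results are Serre's theorems on intersection multiplicities ([S1]) and Serre duality. We show that this theory has a noncommutative form, although supports are no longer available.

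For a finitely generated $A$-module $M$, let $\delta(M)$ and $e(M)$ be the dimension and the multiplicity given by its Hilbert series (section \ref{local}).\\

\noindent{\bf Theorem \ref{intersection}.}
{\it Let $A$ be a local Hopf algebra of polynomial growth. Let $M$ be a right and $N$ a left $A$-module, both nonzero and finitely generated, such that $M\otimes_AN$ is finite dimensional. Then all the $\Tor_i^A(M,N)$ are finite dimensional and
$$\delta(M)+\delta(N)\leq\delta(A).$$
If $A$ has finite global dimension, the integer
$\chi(M,N)=\sum_i(-1)^i\dim\Tor_i^A(M,N)$
is nonnegative, and it is positive when $\delta(M)+\delta(N)=\delta(A)$.}\\

The proof is Serre's reduction to the diagonal, carried out with the coproduct. The vanishing of $\chi$ in the remaining case needs a different idea. One has to compare two filtrations of $M\ho N$, and the commutative argument for this breaks down. We say that $A$ is {\it profinite} if its open Hopf ideals form a basis of neighbourhoods of $0$. For such an algebra, the adjoint action provides arbitrarily small ideals which are close enough to being centrally generated.\\

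\noindent{\bf Theorem \ref{vanishing}.}
{\it Assume moreover that $A$ is profinite. Then $\delta(M\ho N)=\delta(M)+\delta(N)$ for the diagonal action. If $A$ has finite global dimension, $\chi(M,N)$ is zero if and only if $\delta(M)+\delta(N)<\delta(A)$.}\\

Now let $G$ be a torsion free analytic pro-$p$ group of dimension $d$. Let $R$ be a finite field of characteristic $p$ or the ring of integers of a finite extension of ${\mathbb Q}_p$, and put $A=R[[G]]$. As in [C], denote by $\theta$ the character of the right module $\Ext^d_A(R,A)$.\\

\noindent{\bf Theorem \ref{duality}.}
{\it Let $L$ and $N$ be finitely generated $A$-modules such that the $\Ext_A^i(L,N)$ are finitely generated over $R$. There is a functorial isomorphism}
$$\RHom_R\big(\RHom_A(L,N),R\big)\simeq\RHom_A(N,L\otimes\theta)[d].$$

For $L=R$ this is Poincar\'e duality. The corresponding statement for enveloping algebras is false, already for Verma modules. Here are two consequences. The first does for restriction what [C] does for induction.\\

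\noindent{\bf Corollary \ref{restriction}.}
{\it Let $H$ be a closed subgroup of $G$ of codimension $c$ and let $N$ be an $R[[G]]$-module which is finitely generated over $R[[H]]$. There are isomorphisms of right $H$-modules}
$$\Ext^i_{R[[H]]}(N,R[[H]])\otimes\theta_H^{-1}\simeq
\Ext^{i+c}_{R[[G]]}(N,R[[G]])\otimes\theta_G^{-1}.$$

\noindent{\bf Corollary \ref{self}.}
{\it If $R$ is a field and $L$ is a finitely generated $A$-module of infinite dimension over $R$, some $\Ext^i_A(L,L)$ is infinite dimensional.}\\

\noindent{\bf Remarks :}

For commutative rings of formal series, theorems \ref{intersection} and \ref{vanishing} are due to Serre ([S1]); for positivity over all commutative regular local rings, see [O]. Intersection multiplicities over noncommutative algebras were studied by Mori ([Mo]). Reducing a homological question on two modules to their tensor product is a standard device for Hopf algebras ([B-G], [C]). Kashiwara and Schapira ([K-S]) prove Serre duality for deformation quantization modules, where reduction modulo a central parameter gives a commutative ring. There is in general no such parameter in $k[[G]]$. Ardakov and Brown ([A-B]) compare the dimensions of a module over $k[[G]]$ and $k[[H]]$ when $H$ is normal. The subgroup which matters here is the diagonal of $G\times G$, and it is normal only when $G$ is abelian.

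Three limitations should be stated. We do not prove vanishing for algebras which are not profinite, and this leaves it open in characteristic $0$. We prove the duality theorem only for Iwasawa algebras. Finally, we do not answer the question of Brown and Goodearl ([B-G], [Br]) whether every noetherian Hopf algebra satisfies the Gorenstein hypothesis of [C].

\section{Local Hopf algebras}\label{local}

\subsection{Definition and properties}

A pseudocompact vector space is an inverse limit of finite dimensional discrete ones, and $\ho$ is the completed tensor product over $k$. It is exact. A closed subspace of finite codimension is open. We write $\Delta(a)=\sum a_1\otimes a_2$, the sum being a convergent one.

\begin{definition}
A local Hopf algebra is a left and right noetherian $k$-algebra $A$, separated and complete for an ideal $\m$ with $A/\m=k$, endowed with a continuous coproduct $\Delta:A\to A\ho A$, counit $\epsilon$ and antipode $S$ satisfying the axioms of a Hopf algebra. It has polynomial growth if $\dim A/\m^n$ is bounded by a polynomial in $n$.
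\end{definition}

The continuous dual of $A$ is a connected Hopf algebra in the usual sense. The antipode induces $-1$ on $\m/\m^2$, so it is bijective. A right module $M$ will also be viewed as a left module by $a\cdot m=mS(a)$.

Finitely generated $A$-modules are pseudocompact for the $\m$-adic topology and their submodules are closed. We will use the topological Nakayama lemma ([Bru]): a pseudocompact module $X$ is zero if $X=\m X$, and it is finitely generated if $X/\m X$ is finite dimensional. More generally $X$ has a minimal resolution by products of copies of $A$. These products are flat because $A$ is noetherian.

The graded algebra $\gr A=\bigoplus\m^n/\m^{n+1}$ is a Hopf algebra generated by its elements of degree one, which are primitive. Let $\mathfrak l$ be its Lie algebra of primitive elements. By [M-M], $\gr A$ is the enveloping algebra of $\mathfrak l$ in characteristic $0$ and its restricted enveloping algebra in characteristic $p$. Let $\n$ be the Lie subalgebra of $\mathfrak l$ generated by $\m/\m^2$.

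\begin{lemma}\label{growth}
If $A$ has polynomial growth, $\n$ is finite dimensional. For a finitely generated $A$-module $M$, the series
$P_M(t)=\sum_n\dim(\m^nM/\m^{n+1}M)t^n$
is then a rational function whose poles are roots of unity.
\end{lemma}

{\it Proof of the lemma :}
If $\n$ were infinite dimensional, it would be nonzero in every positive degree. By the Poincar\'e--Birkhoff--Witt theorem, $\dim\gr_nA$ would be at least the number of partitions of $n$ into distinct parts, which is not polynomially bounded. So $\n$ is finite dimensional. Now $\gr M$ is a finitely generated graded $U(\n)$-module. Passing to the graded module for the canonical filtration of $U(\n)$, we see that $P_M$ is the Hilbert series of a finitely generated graded $S(\n)$-module. $\Box$\\

Assume that $A$ has polynomial growth. For $M\neq0$, let $\delta(M)$ be the order of the pole of $P_M$ at $1$ and put
$$e(M)=\lim_{t\to1}(1-t)^{\delta(M)}P_M(t)>0 .$$
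As the coefficients of $P_M$ are nonnegative, $\delta(M)$ is also the least $s$ such that $\dim M/\m^nM=O(n^s)$. In particular $\delta(M)\leq\delta(A)$. Put
$$\rho(M)=\lim_{t\to1}\frac{P_M(t)}{P_A(t)} .$$
This number is $e(M)/e(A)$ if $\delta(M)=\delta(A)$, and $0$ otherwise.

The function $\rho$ is additive on short exact sequences. Indeed, since $\gr A$ is noetherian and $A$ is complete, the filtration induced by $M$ on a submodule $M'$ is of finite type (see [C], section 3). Hence $\m^nM'\subset M'\cap\m^nM\subset\m^{n-c}M'$ for some $c$, and the two filtrations of $M'$ give the same limit.

\subsection{Examples}$\;$

{\it Example 1 :} The ring of functions on a formal group is a local Hopf algebra of polynomial growth. In characteristic $p$ it is profinite, the Frobenius kernels giving the open Hopf ideals.

{\it Example 2 :} Let $C$ be a connected Hopf algebra of finite Gelfand--Kirillov dimension over an algebraically closed field of characteristic $0$. The graded algebra of its coradical filtration is a polynomial algebra in finitely many variables ([Z]). Hence $A=C^*$ satisfies $\gr A=U(\n)$ with $\n$ finite dimensional. It is a local Hopf algebra of polynomial growth and finite global dimension.

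{\it Example 3 :} Let $G$ be an analytic pro-$p$ group and let $k$ have characteristic $p$. Then $k[[G]]$ is a profinite local Hopf algebra of polynomial growth, and $\delta(k[[G]])=\dim G$ ([L], [DDMS]). Its global dimension is finite if $G$ is torsion free ([S2], [Bru]).

\section{Reduction to the diagonal}

Let $A$ be a local Hopf algebra, $M$ a finitely generated right module and $N$ a finitely generated left module. We endow $M\ho N$ with the diagonal action
$$a\cdot(m\otimes n)=\sum mS(a_1)\otimes a_2n .$$

\begin{proposition}\label{diagonal}
a) One has $\Tor_i^A(M,N)\simeq\Tor_i^A(k,M\ho N)$ for all $i$.

b) If $\Tor_i^A(M,N)=0$, then $\Tor_j^A(M,N)=0$ for all $j\geq i$.

c) $M\otimes_AN$ is finite dimensional if and only if $M\ho N$ is a finitely generated $A$-module. In that case $\Tor_i^A(M',N')$ is finite dimensional for all $i$ and all subquotients $M'$ of $M$ and $N'$ of $N$.
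\end{proposition}

{\it Proof of the proposition :}
a) Let $M_0$ be the space $M$ with the trivial action. The map
$$M_0\ho A\to M\ho A,\qquad m\otimes a\mapsto\sum mS(a_1)\otimes a_2$$
is an isomorphism of $A$-modules, with inverse $m\otimes a\mapsto\sum ma_1\otimes a_2$. Thus $M\ho A$ is a product of copies of $A$. The composite of this isomorphism with $m\otimes a\mapsto ma$ is $m\otimes a\mapsto\epsilon(a)m$. Hence, for a finitely generated free module $Q$, the canonical map $M\ho Q\to M\otimes_AQ$ induces an isomorphism $k\otimes_A(M\ho Q)\simeq M\otimes_AQ$. If $Q_\bullet$ is a resolution of $N$ by such modules, $M\ho Q_\bullet$ is a flat resolution of $M\ho N$, and a) follows.

b) By a) and the Nakayama lemma, the hypothesis means that the term of degree $i$ in the minimal resolution of $M\ho N$ is zero. The later terms are then zero too.

c) The first assertion follows from a) and the Nakayama lemma. The module $M'\ho N'$ is a subquotient of $M\ho N$, so it is finitely generated. Apply a) to $M'$ and $N'$. $\Box$

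\begin{theorem}\label{intersection}
Let $A$ have polynomial growth. Assume that $M$ and $N$ are nonzero and that $M\otimes_AN$ is finite dimensional.

a) All the $\Tor_i^A(M,N)$ are finite dimensional and
$$\delta(M)+\delta(N)\leq\delta(M\ho N)\leq\delta(A).$$

b) If $A$ has finite global dimension, $\chi(M,N)=\rho(M\ho N)\geq0$. If moreover $\delta(M)+\delta(N)=\delta(A)$, then $\chi(M,N)\geq e(M)e(N)/e(A)>0$.
\end{theorem}

{\it Proof of the theorem :}
Put $X=M\ho N$. It is finitely generated by proposition \ref{diagonal}, which also gives the finiteness of the Tor groups. As $\Delta(\m)\subset\m\ho A+A\ho\m$, one has
$$\m^nX\subset\sum_{i+j=n}\m^iM\ho\m^jN .$$
Comparing codimensions, we see that the coefficients of $P_X(t)/(1-t)$ are at least those of $P_M(t)P_N(t)/(1-t)$. Therefore
$$P_X(t)\geq P_M(t)P_N(t)\qquad(0<t<1).$$
This proves a). If the global dimension is finite, $X$ has a finite minimal free resolution, whose ranks are the $\dim\Tor_i^A(M,N)$. The additivity of $\rho$ gives $\chi(M,N)=\rho(X)$, and the inequality above gives the lower bound. $\Box$

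\section{The vanishing theorem}

\begin{theorem}\label{vanishing}
Keep the hypotheses of theorem \ref{intersection} and assume that $A$ is profinite. Then
$$\delta(M\ho N)=\delta(M)+\delta(N).$$
If $A$ has finite global dimension, $\chi(M,N)=0$ if and only if $\delta(M)+\delta(N)<\delta(A)$.
\end{theorem}

In characteristic $0$, the description of $\gr A$ shows that $k$ is the only finite dimensional local Hopf algebra. So we assume in this section that $k$ has characteristic $p$.

\subsection{The adjoint action on coinvariants}

Write $\ad(a)(y)=\sum a_1yS(a_2)$. Let $J$ be an open Hopf ideal of $A$ and let $\pi:A\to A/J$ be the projection. We set
$$K_J=\{y\in A\mid({\rm id}\otimes\pi)\Delta(y)=y\otimes1\},\qquad K_J^+=K_J\cap\m .$$
This is a closed subalgebra, and a direct computation shows that it is stable under $\ad A$. Let $V_n(J)$ be the closure of $(K_J^+)^n$.

\begin{lemma}\label{coinvariants}
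a) One has $K_J^+A=AK_J^+=J$.

b) If $A$ has polynomial growth, there is an integer $c\geq1$, independent of $J$, such that $\dim V_1(J)/V_3(J)\leq c$.
\end{lemma}

{\it Proof of the lemma :}
a) Let $C$ be the continuous dual of $A$ and let $D=J^\perp$. It is a Hopf subalgebra, and $K_J$ is the dual of $\overline C=C/CD^+$. In particular $\Delta(K_J)\subset A\ho K_J$. A pointed Hopf algebra is free over every Hopf subalgebra ([R]). By faithfully flat descent, $D$ is the set of those $x\in C$ such that $x\otimes1=1\otimes x$ in $C\otimes_DC$. The map $x\otimes y\mapsto\sum\overline{x_1}\otimes x_2y$ is a bijection from $C\otimes_DC$ to $\overline C\otimes C$, with inverse $\overline x\otimes y\mapsto\sum x_1\otimes S(x_2)y$. Hence
$$D=\Big\{x\in C\mid\sum\overline{x_1}\otimes x_2=\overline1\otimes x\Big\}=(K_J^+A)^\perp .$$
As one-sided ideals of $A$ are closed, $K_J^+A=J$. The formula
$ya=\sum a_2\ad(S^{-1}a_1)(y)$
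shows that $K_J^+A\subset AK_J^+$, and $AK_J^+\subset J$ because $J$ is an ideal.

b) Let $x_1,\dots,x_r$ be a homogeneous basis of the nilpotent Lie algebra $\n$. The elements $x_j^{p^i}$ span $\mathfrak l$, and there is an $i_0$ such that they are central for $i\geq i_0$. Let $\mathfrak z$ be the span of those with $i\geq i_0$. It has finite codimension $s$ in $\mathfrak l$. The $p$-th power map makes it a left module, with $r$ generators, over the twisted polynomial ring $k[F]$ in which $F\lambda=\lambda^pF$. The left ideals of this ring are principal, so every submodule of $\mathfrak z$ has $r$ generators. It follows that every restricted Lie subalgebra of $\mathfrak l$ is generated by $g=r+s$ elements.

Endow $K_J$ with the filtration induced by that of $A$. Then $\gr K_J$ is a subalgebra and a left coideal of $\gr A$. Since $\gr A$ is cocommutative and connected, $\gr K_J$ is a Hopf subalgebra. A connected graded cocommutative Hopf algebra with finite dimensional components is primitively generated if and only if $p$-th powers vanish in the augmentation ideal of its graded dual ([M-M], section 4). This property passes from $\gr A$ to $\gr K_J$. Thus $\gr K_J$ is generated by a restricted Lie subalgebra of $\mathfrak l$, hence by $g$ elements, which may be taken homogeneous of positive degree. Their lifts generate $K_J$ topologically, and $\dim V_1(J)/V_3(J)\leq g+g^2$. $\Box$\\

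Assume now that $A$ is profinite, and fix an open Hopf ideal $J_0\subset\m^c$. By lemma \ref{coinvariants}, $J_0=S(J_0)=S(K_{J_0}^+)A$. Choose $u_1,\dots,u_l\in S(K_{J_0}^+)$ which generate $J_0$ as a right ideal. Since $S$ reverses the coproduct,
\begin{equation}\label{coproduct}
\Delta(u_i)\in1\otimes u_i+J_0\ho A .
\end{equation}
The point of the next lemma is that the $u_i$ do not depend on $J$.

\begin{lemma}\label{commutation}
For every open Hopf ideal $J$, every $n\geq1$ and every $v\in V_n(J)$, one has in $A\ho A$
$$\Delta(u_i)(v\otimes1)-(v\otimes1)\Delta(u_i)\in J^{n+2}\ho A .$$
\end{lemma}

{\it Proof of the lemma :}
Write $V_n=V_n(J)$. For the adjoint action, $V_1/V_3$ is a module of dimension at most $c$. It is killed by $\m^c$, hence by $J_0$. As $J_0$ is a Hopf ideal, it kills $(V_1/V_3)^{\otimes n}$. Multiplication is a surjective morphism of $A$-modules from this tensor power to $V_n/V_{n+2}$. Therefore
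$\ad(J_0)V_n\subset V_{n+2}\subset J^{n+2}$.
The lemma follows from (\ref{coproduct}) and the identity
$$\Delta(u)(v\otimes1)=\sum\big(\ad(u_{(1)})(v)\otimes1\big)\Delta(u_{(2)}),
\qquad\Delta(u)=\sum u_{(1)}\otimes u_{(2)}.\quad\Box$$

\subsection{Proof of theorem \ref{vanishing}}

View $M$ as a left module, so that $A\ho A$ acts on $X=M\ho N$. Expressions such as $J_0X$ and $\m^nX$ refer to the diagonal action.

Since $X$ is finitely generated over $A$, the subspace $J_0X=\sum_i\Delta(u_i)X$ is closed and of finite codimension, hence open. We can therefore choose an open Hopf ideal $J$ such that, with $X_n=(J^nM)\ho N$,
$$X_1\subset J_0X .$$
Let $n\geq1$. By lemma \ref{coinvariants} a), the right ideal $J^n$ is generated by finitely many $v_j\in V_n(J)$. Lemma \ref{commutation} gives
$$X_{n+1}=\sum_j(v_j\otimes1)X_1\subset\sum_{i,j}(v_j\otimes1)\Delta(u_i)X\subset J_0X_n+X_{n+2}.$$
Using the same inclusion for $n+1,n+2,\dots$, we get $X_{n+1}\subset J_0X_n+X_m$ for all $m$. The subspace $J_0X_n$ is closed and the $X_m$ tend to $0$. Hence $X_{n+1}\subset J_0X_n$, and by induction
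$$X_n\subset J_0^nX\subset\m^nX .$$
So $X/\m^nX=Y/\m^nY$, where $Y=X/X_n=(M/J^nM)\otimes N$. A composition series of $M/J^nM$ gives a filtration of $Y$ whose factors are all isomorphic to $N$. Choosing $b$ such that $\m^b\subset J$, we obtain
$$\dim X/\m^nX\leq\dim(M/\m^{bn}M)\,\dim(N/\m^nN)=O\big(n^{\delta(M)+\delta(N)}\big).$$
Thus $\delta(X)\leq\delta(M)+\delta(N)$. Theorem \ref{intersection} gives the opposite inequality and, through the formula $\chi(M,N)=\rho(X)$, the last assertion. $\Box$

\section{A duality property for Iwasawa algebras}

{\it From now on, except in section \ref{example}, $k$ is a finite field of characteristic $p$. The ring $R$ is either $k$ or the ring of integers of a finite extension of ${\mathbb Q}_p$ with residue field $k$.}\\

Let $G$ be a torsion free analytic pro-$p$ group of dimension $d$ and let $A=R[[G]]$. The following facts are due to Lazard, Serre and Brumer ([L], [S2], [Bru]). The ring $A$ is noetherian, local and of finite global dimension. It is flat over $R[[H]]$ for every closed subgroup $H$. The module $\Ext^i_A(R,A)$ is zero for $i\neq d$, and $\Omega=\Ext^d_A(R,A)$ is free of rank one over $R$. Let $\theta=\theta_G:G\to R^\times$ be the character of the right action on $\Omega$. It is trivial if $R=k$. Poincar\'e duality reads
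\begin{equation}\label{poincare}
\RHom_A(R,Y)\simeq\Omega\otimes^L_AY[-d]\simeq R\otimes_A^L(Y\otimes\theta^{-1})[-d].
\end{equation}
We write $Z^*=\RHom_R(Z,R)$.

\begin{theorem}\label{duality}
Let $L$ and $N$ be finitely generated $A$-modules such that all the $\Ext^i_A(L,N)$ are finitely generated over $R$. There is an isomorphism, functorial in $L$ and $N$,
$$\RHom_A(L,N)^*\simeq\RHom_A(N,L\otimes\theta)[d].$$
In particular, if $R=k$, the space $\Ext_A^{d-i}(N,L)$ is the dual of $\Ext^i_A(L,N)$.
\end{theorem}

{\bf Remark :}
Let $L$ be a Verma module over $U=U({\mathfrak{sl}}_2({\mathbb C}))$. The $\Ext^i_U(L,L)$ are cohomology groups of the Borel subalgebra and are finite dimensional. One has $\Hom_U(L,L)\neq0$ and $\Ext^3_U(L,L)=0$. So theorem \ref{duality} is not a formal consequence of Poincar\'e duality.

\subsection{Approximation of a closed subgroup by open subgroups}

For a module $X$ over $k[[\Gamma]]$ we write $H^i(\Gamma,X)=\Ext^i_{k[[\Gamma]]}(k,X)$.

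\begin{proposition}\label{continuity}
Let $\Gamma$ be an analytic pro-$p$ group and let $(\Gamma_r)$ be a decreasing sequence of open subgroups with intersection $H$. Let $X$ be a $k[[\Gamma]]$-module which is finitely generated over $k[[H]]$. Then restriction is an isomorphism
$$\varinjlim_rH^i(\Gamma_r,X)\simeq H^i(H,X).$$
\end{proposition}

{\bf Remark :}
This is classical for discrete modules. For compact modules the hypothesis is needed, as the case $\Gamma={\mathbb Z}_p$, $H=\{1\}$, $X=k[[\Gamma]]$, $i=0$ shows.\\

{\it Proof of the proposition :}
For a finitely generated $k[[\Gamma]]$-module $P$, put
$$T^i_\Gamma(P)=\varinjlim_{P'}\Ext^i_{k[[\Gamma]]}(P',X),$$
where $P'$ runs over the open submodules of $P$. A submodule of $P$ has the induced topology, so the $T^i_\Gamma$ have long exact sequences. They vanish for $i<0$. For $P=k[[\Gamma/H]]$, the kernels of the maps $P\to k[\Gamma/\Gamma_r]$ are cofinal among the open submodules. By Shapiro's lemma, we have to prove that $T^i_\Gamma(k[[\Gamma/H]])=0$ for all $i$.\\

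{\it First step : we may shrink $H$ and $\Gamma$.}
Let $H_0$ be an open normal subgroup of $H$ and $\Gamma'$ an open subgroup of $\Gamma$ containing $H_0$. Shapiro's lemma gives
$T^i_\Gamma(k[[\Gamma/H_0]])=T^i_{\Gamma'}(k[[\Gamma'/H_0]])$.
Inducing a free resolution of $k$ over $k[H/H_0]$, we get a resolution of $k[[\Gamma/H]]$ by finite sums of copies of $k[[\Gamma/H_0]]$. By dimension shifting, it is enough to prove that $T^i_{\Gamma'}(k[[\Gamma'/H_0]])=0$ for all $i$.\\

{\it Second step : choice of $H_0$ and $\Gamma'$.}
Let $U$ be an open normal uniform subgroup of $\Gamma$ and $U_j=U^{p^j}$. One has $[U_i,U_j]\subset U_{i+j+1}$, and every element of $U_{j+2}$ is the $p^2$-th power of an element of $U_j$ ([DDMS]). Applying these facts to $H$, choose an open normal subgroup $H_0$ of $H$, contained in $U_1$, in which every commutator is a $p^2$-th power. Let $\mathfrak j$ be the augmentation ideal of $k[[H_0]]$. The subspace ${\mathfrak j}^2X$ is closed and of finite codimension, hence open. Choose $s\geq1$ such that
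\begin{equation}\label{small}
(g-1)X\subset{\mathfrak j}^2X\qquad\text{for all }g\in U_s .
\end{equation}
Put $\Gamma'=H_0U_s$ and $P=k[[\Gamma'/H_0]]$. Let $\mathfrak a$ be the augmentation ideal of $k[[\Gamma']]$. Denote by $\Sigma$, $\overline P$ and $\overline X$ the graded objects of $k[[\Gamma']]$, $P$ and $X$ for the $\mathfrak a$-adic filtrations.

The commutator of two elements $x,y$ of $H_0\cup U_s$ is a $p^2$-th power in $\Gamma'$, so $xy-yx\in{\mathfrak a}^4$. The classes of the elements $x-1$ span $\Sigma_1$. Hence $\Sigma$ is a commutative algebra of finite type. The classes coming from $H_0$ kill $\overline P_0$, and those coming from $U_s$ kill $\overline X_0$ by (\ref{small}). Both modules are generated in degree $0$. Therefore
\begin{equation}\label{transverse}
\ann\overline P+\ann\overline X\supset\Sigma_+ .
\end{equation}

{\it Third step : for given $i$ and $a$, the graded space $\Ext^i_\Sigma(\overline P_{\geq r},\overline X)$ is zero in degrees $\geq a$ when $r$ is large.}
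Forget the grading for a moment. The terms of a minimal injective resolution of $\overline X$ are sums of injective hulls $E(\Sigma/{\mathfrak p})$ with ${\mathfrak p}\supset\ann\overline X$. If ${\mathfrak p}\neq\Sigma_+$, there is no nonzero map $\overline P_{\geq r}\to E(\Sigma/{\mathfrak p})$, by (\ref{transverse}). If ${\mathfrak p}=\Sigma_+$, every such map vanishes on $\overline P_{\geq r'}$ for some $r'$. Hence
$$\varinjlim_r\Ext^i_\Sigma(\overline P_{\geq r},\overline X)=0 .$$
The spaces $\Ext^i_\Sigma(k,\overline X)$ and $\Ext^{i+1}_\Sigma(k,\overline X)$ are finite dimensional. Let $b$ be an upper bound for their degrees. As $\overline P_{\geq r}/\overline P_{\geq r+1}$ is a trivial module placed in degree $r$, the transition map from $r$ to $r+1$ is bijective in degrees $>b-r$. So the claim holds for $r>b-a$.\\

{\it Fourth step : conclusion.}
Give ${\mathfrak a}^rP$ the filtration induced by that of $P$. Choose a strict resolution $F^{(r)}$ of it by finite free filtered modules, so that $\gr F^{(r)}$ resolves $\overline P_{\geq r}$ ([C], section 3). The complex $\Hom(F^{(r)},X)$ has a complete decreasing filtration, whose graded complex computes $\Ext_\Sigma(\overline P_{\geq r},\overline X)$.

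An element of $\Ext^i({\mathfrak a}^{r_0}P,X)$ is represented by a cocycle of filtration $\geq a$ for some $a\in{\mathbb Z}$. For $r\geq r_0$, the inclusion ${\mathfrak a}^rP\subset{\mathfrak a}^{r_0}P$ lifts to a filtered morphism of resolutions. The restricted cocycle is thus still of filtration $\geq a$. When $r$ is large, the third step allows us to raise its filtration indefinitely by subtracting coboundaries of elements of increasing filtration. By completeness it is a coboundary. This proves that $T^i_{\Gamma'}(P)=0$. $\Box$

\subsection{Proof of theorem \ref{duality}}

Put $\Gamma=G\times G$ and $B=R[[\Gamma]]$, so that $\theta_\Gamma(g,g')=\theta(g)\theta(g')$. Let $H$ be the diagonal subgroup. Choose $\Gamma_r$ as in proposition \ref{continuity}, and set
$$V_r=R[\Gamma/\Gamma_r],\qquad P=R[[\Gamma/H]]=\varprojlim V_r .$$

{\it First step : duality for the module $P$.}
Let $V$ be a $B$-module which is free of finite rank over $R$. One has $\RHom_B(V,B)=\RHom_B(R,V^*\otimes B)$, and the map $f\otimes g\mapsto g^{-1}f\otimes g$ moves the diagonal action on $V^*\otimes B$ from the left to the right. As in [C], section 5, it follows that $\RHom_B(V,B)$ is concentrated in degree $2d$. There it is a free $R$-module, whose dual is functorially isomorphic to $V\otimes\theta_\Gamma$.

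Put $W_r=\Ext^{2d}_B(V_r,B)$ and $W=\varinjlim W_r$. The transition maps are split injections of $R$-modules. So $W$ is free over $R$ and $W^*=P\otimes\theta_\Gamma$. Since $W$ is the homotopy colimit of the $W_r$, the compatible morphisms $W_r[-2d]\to\RHom_B(P,B)$ come from a morphism
$$\tau:W[-2d]\to\RHom_B(P,B)$$
in the derived category of right $B$-modules. We fix such a $\tau$. For a bounded complex $X$ of finitely generated $B$-modules, it induces
$$\tau_X:W\otimes^L_BX[-2d]\to\RHom_B(P,X).$$
On cohomology, this is the canonical map $\varinjlim\Ext^i_B(V_r,X)\to\Ext^i_B(P,X)$. Its cone $Z(X)={\rm cone}(\tau)\otimes^L_BX$ is a triangulated functor of $X$.

Assume that the cohomology of $X$ is finitely generated over $R[[H]]$. By proposition \ref{continuity}, $Z$ vanishes on every $k[[\Gamma]]$-module which is finitely generated over $k[[H]]$. (As $V_r$ and $P$ are flat over $R$, the Ext groups in question are the same over $B$ and over $k[[\Gamma]]$.) If $R=k$, we get $Z(X)=0$. Otherwise, let $\varpi$ be a uniformizer of $R$. Then $Z$ vanishes on the cone of $\varpi:X\to X$, so $\varpi$ acts invertibly on $Z(X)$. As $R$ is complete, $\RHom_R(R[1/\varpi],R)=0$. In both cases $Z(X)^*=0$, and the dual of $\tau_X$ is an isomorphism
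\begin{equation}\label{forP}
\RHom_B(P,X)^*\simeq(W\otimes_B^LX)^*[2d]\simeq\RHom_B(X,P\otimes\theta_\Gamma)[2d].
\end{equation}

{\it Second step : choice of $X$.}
For a finitely generated free $A$-module $Q$, let $Q'$ be $\Hom_A(Q,A)$, made into a left module by $g\mapsto g^{-1}$. One has $Q''=Q$ and $(Q\otimes\theta^{-1})'=Q'\otimes\theta$. Denoting coinvariants by a subscript, there are functorial isomorphisms
\begin{equation}\label{free}
(Q_1'\ho_RQ_2)_H\simeq\Hom_A(Q_1,Q_2),\qquad
\Hom_B(Q_1\ho_RQ_2,P)\simeq(Q_1'\ho_RQ_2')_H .
\end{equation}
The second one comes from $P=B\otimes_{R[[H]]}R$. Let $Q_L$ and $Q_N$ be finite free resolutions of $L$ and $N$, and put
$$X=(Q_N\otimes\theta)\ho_RQ_L' .$$
It is a bounded complex of finitely generated free $B$-modules. These are flat over $R[[H]]$, so by (\ref{free})
\begin{equation}\label{left}
R\otimes^L_{R[[H]]}(X\otimes\theta^{-1})\simeq\RHom_A(L,N).
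\end{equation}
By hypothesis, this complex has finitely generated cohomology over $R$.

We claim that the cohomology of $X$ is finitely generated over $R[[H]]$. Let $Y$ be the top cohomology module of $X\otimes\theta^{-1}$. Then $Y_H$ is the cohomology of (\ref{left}) in the same degree. By the Nakayama lemma, the compact module $Y$ is finitely generated over $R[[H]]$. Hence $R\otimes^L_{R[[H]]}Y$ has finitely generated cohomology. We may remove $Y$ by truncation and go on by descending induction. This proves the claim.\\

{\it Third step : conclusion.}
We can now apply (\ref{forP}). By Shapiro's lemma, (\ref{poincare}) and (\ref{left}),
$$\RHom_B(P,X)\simeq\RHom_{R[[H]]}(R,X)\simeq\RHom_A(L,N)[-d].$$
On the other hand $X\otimes\theta_\Gamma^{-1}=Q_N\ho_R(Q_L'\otimes\theta^{-1})$, so (\ref{free}) gives
$$\RHom_B(X,P\otimes\theta_\Gamma)\simeq\Hom_A(Q_N,Q_L\otimes\theta)=\RHom_A(N,L\otimes\theta).$$
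Thus (\ref{forP}) is the isomorphism of the theorem. It is functorial because $\tau$ does not depend on $L$ and $N$. $\Box$

\section{Study of an example}\label{example}

The following example shows that theorems \ref{intersection} and \ref{vanishing} do not hold for all noncommutative regular local algebras, nor for Hopf algebras over a discrete valuation ring. The obstruction is the character $\theta$.

Let $k$ have characteristic $0$ and let $K=k[[h]]$. Let $A$ be the quantum formal series Hopf algebra topologically generated over $K$ by primitive elements $x,y$ with $yx-xy=hx$. As a $k$-algebra, $A$ is noetherian, complete and local, of global dimension $3$, and $P_A(t)=(1-t)^{-3}$. For $\mu\in hK$, let $K_\mu$ be the left or right module $K$ on which $x$ acts by $0$ and $y$ by $\mu$. It has dimension $\delta=1$. The left module $K_\mu$ has the resolution
$$0\to A\xrightarrow{\ a\mapsto(a(y-\mu-h),\,-ax)\ }A^2\xrightarrow{\ (a,b)\mapsto ax+b(y-\mu)\ }A\to K_\mu\to0,$$
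which reduces to the Koszul resolution modulo $h$. Taking $\mu=0$, one finds $\theta(x)=0$ and $\theta(y)=h$. If $\nu=\lambda-\mu$ is nonzero, one gets
$$\Tor_0^A(K_\lambda,K_\mu)=K/\nu K,\qquad\Tor_1^A(K_\lambda,K_\mu)=K/(\nu-\theta(y))K .$$
For $\nu=h$ the first space is finite dimensional and the second is not. For $\nu\neq0,h$, the higher Tor groups vanish and
$$\chi(K_\lambda,K_\mu)={\rm ord}_h(\nu)-{\rm ord}_h(\nu-h).$$
For $n\geq2$, this is $n-1$ when $\nu=h^n$ and $1-n$ when $\nu=h+h^n$, although $1+1<3$. So finiteness, nonnegativity and vanishing all fail.

\section{Applications}

We return to a torsion free analytic pro-$p$ group $G$ of dimension $d$, with $A=R[[G]]$.

\subsection{Duality property for restricted representations}

\begin{corollary}\label{restriction}
Let $H$ be a closed subgroup of $G$ of codimension $c$ and let $N$ be an $A$-module which is finitely generated over $R[[H]]$. For all $i$, there is an isomorphism of right $H$-modules
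$$\Ext^i_{R[[H]]}(N,R[[H]])\otimes\theta_H^{-1}\simeq\Ext_A^{i+c}(N,A)\otimes\theta_G^{-1}.$$
\end{corollary}

{\it Proof of the corollary :}
Let $H'$ be an open normal subgroup of $H$. One has
$$\RHom_A(R[[G/H']],N)\simeq\RHom_{R[[H]]}(R[H/H'],N).$$
By Poincar\'e duality for $H'$, the cohomology of this complex is finitely generated over $R$. Theorem \ref{duality}, applied to $G$ and to $H$, gives
$$\Ext^i_{R[[H]]}(N,R[H/H']\otimes\theta_H)\simeq\Ext_A^{i+c}(N,R[[G/H']]\otimes\theta_G).$$
By functoriality, these isomorphisms are compatible with a change of $H'$ and with right translations by $H$. Both sides are cohomology groups of complexes of compact $R$-modules, so we may pass to the inverse limit over $H'$ in the coefficients. Finally, $g\otimes1\mapsto\theta_G(g)^{-1}g$ identifies $A\otimes\theta_G$ with the left module $A$ and twists the right action by $\theta_G^{-1}$. The same holds for $H$. $\Box$

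\subsection{Self-extensions}

\begin{corollary}\label{self}
Let $R=k$ and let $L$ be a finitely generated $A$-module. If all the $\Ext^i_A(L,L)$ are finite dimensional, then $L$ is finite dimensional.
\end{corollary}

{\it Proof of the corollary :}
Let $L_0$ be the largest finite dimensional submodule of $L$ and put $L_1=L/L_0$. For a finitely generated module $Y$, the spaces $\Ext_A^i(Y,k)$ are finite dimensional, and so are the $\Ext_A^i(k,Y)$ by (\ref{poincare}). Hence all the $\Ext_A^i(L_1,L_1)$ are finite dimensional. By (\ref{poincare}) again, $\Tor^A_d(k,L_1)=\Hom_A(k,L_1)=0$. So $L_1$ has projective dimension less than $d$, and $\Ext_A^d(L_1,L_1)=0$. Theorem \ref{duality} gives $\Hom_A(L_1,L_1)=0$, that is $L_1=0$. $\Box$

\subsection{Admissible representations modulo $p$}

A smooth representation $\pi$ of $G$ over $k$ is admissible if $\pi^G$ is finite dimensional, or equivalently if its dual $\pi^\vee$ is a finitely generated $k[[G]]$-module. Its Gelfand--Kirillov dimension is $\delta(\pi)=\delta(\pi^\vee)$. Duality turns $\otimes$ into $\ho$ and exchanges the arguments of Ext. Theorem \ref{vanishing} and corollary \ref{self} therefore give the following result. It applies to any $p$-adic Lie group through a torsion free open pro-$p$ subgroup.

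\begin{corollary}
Let $\pi$ and $\pi'$ be nonzero admissible representations of $G$.

a) If $\pi\otimes\pi'$ is admissible, $\delta(\pi\otimes\pi')=\delta(\pi)+\delta(\pi')$. In particular, $(\pi\otimes\pi')^G$ is infinite dimensional whenever $\delta(\pi)+\delta(\pi')>d$.

b) If $\pi$ is infinite dimensional, so is $\Ext^i_G(\pi,\pi)$ for some $i\leq d$.
\end{corollary}

\section{Bibliography}

[A-B] K. Ardakov - K. A. Brown : {\it Primeness, semiprimeness and localisation in Iwasawa algebras}, Trans. Amer. Math. Soc. {\bf 359} (2007).

[Br] K. A. Brown : {\it Report on AS-Gorenstein Hopf algebras}, arXiv:2605.00774.

[B-G] K. A. Brown - K. R. Goodearl : {\it Homological aspects of noetherian PI Hopf algebras and irreducible modules of maximal dimension}, J. Algebra {\bf 198} (1997).

[Bru] A. Brumer : {\it Pseudocompact algebras, profinite groups and class formations}, J. Algebra {\bf 4} (1966).

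[C] S. Chemla : {\it Duality properties for quantum groups}, arXiv preprint, November 2009.

[DDMS] J. D. Dixon - M. P. F. du Sautoy - A. Mann - D. Segal : {\it Analytic pro-$p$ groups}, second edition, Cambridge University Press (1999).

[K-S] M. Kashiwara - P. Schapira : {\it Deformation quantization modules}, Ast\'erisque {\bf 345} (2012).

[L] M. Lazard : {\it Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES {\bf 26} (1965).

[M-M] J. W. Milnor - J. C. Moore : {\it On the structure of Hopf algebras}, Ann. of Math. {\bf 81} (1965).

[Mo] I. Mori : {\it Intersection multiplicity over noncommutative algebras}, J. Algebra {\bf 252} (2002).

[O] OpenAI : {\it Positivity of Serre's intersection multiplicity}, preprint (2026), github.com/openai/math.

[R] D. E. Radford : {\it Pointed Hopf algebras are free over Hopf subalgebras}, J. Algebra {\bf 45} (1977).

[S1] J.-P. Serre : {\it Alg\`ebre locale, multiplicit\'es}, Lecture Notes in Mathematics {\bf 11}, Springer.

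[S2] J.-P. Serre : {\it Sur la dimension cohomologique des groupes profinis}, Topology {\bf 3} (1965).

[Z] G. Zhuang : {\it Properties of pointed and connected Hopf algebras of finite Gelfand--Kirillov dimension}, J. London Math. Soc. {\bf 87} (2013).

\end{document}
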